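\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{maindefinition}{Main Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\On}{on}
\DeclareMathOperator{\Out}{out}

\title{Counting Spheres with $k$ Points Inside by Deleting One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner, Garber, and Saghafian proved that the simplices of a generic thin Delone set in $\R^d$ whose circumscribed spheres enclose exactly $k$ points form a $\binom{d+k}{d}$-fold cover of space, and that those sharing a vertex form a $\binom{d+k-1}{d-1}$-fold cover near that vertex.
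We give a short and self-contained proof of both statements.
Deleting one point from the set yields a three-term identity.
Summed over all points, this identity gives the first number, and read at a single point, it gives the second.
\end{abstract}

\section{Introduction}
\label{sec:1}

A theorem of Delaunay from 1934 says that the simplices with empty circumscribed spheres tile space \cite{Del34}.
Ninety years later, Edelsbrunner, Garber, and Saghafian \cite{EGS25} found that allowing exactly $k$ points inside the spheres turns the tiling into a multiple cover, whose multiplicity depends only on $k$ and the dimension.
This paper derives their theorem from the case $k=0$ by a double count.

\smallskip
Our terminology is that of \cite{EGS25}.
A \emph{thin Delone set} is a set $A \subseteq \R^d$, $d \geq 1$, that has finitely many points in each ball (it is \emph{locally finite}) and at least one point in each closed half-space (it is \emph{coarsely dense}).
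Translating a half-space into itself shows that it contains infinitely many points of $A$, so deleting a point leaves a thin Delone set.
The set is \emph{generic} if each hyperplane contains at most $d$ and each sphere at most $d+1$ of its points.
Any $d+1$ points of such a set span a $d$-simplex, referred to as a \emph{simplex of $A$}, and they are the only points of $A$ on its circumscribed sphere.
A sphere \emph{encloses} the points of the open ball it bounds.

\begin{maindefinition}
The \emph{heft} of a simplex of $A$ is the number of points of $A$ enclosed by its circumscribed sphere.
A simplex of heft $k$ is called \emph{$k$-hefty}.
\end{maindefinition}

A point $x \in \R^d$ is \emph{generic with respect to $A$} if it is not in the convex hull of $d$ or fewer points of $A$.
Such a point is interior to every simplex of $A$ that contains it, and since $A$ is countable, almost all points qualify.
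The condition is weaker than the one in \cite{EGS25}, which asks that $x \notin A$ and $A \cup \{x\}$ be generic.

\begin{maintheorem}[\cite{EGS25}]
Suppose $A \subseteq \R^d$ is a generic thin Delone set, $a \in A$, and $k \geq 0$ is an integer.
Every point that is generic with respect to $A$ lies in exactly $\binom{d+k}{d}$ $k$-hefty simplices.
Every such point sufficiently close to $a$ lies in exactly $\binom{d+k-1}{d-1}$ $k$-hefty simplices incident to $a$.
\end{maintheorem}

The proof in \cite{EGS25}, which to our knowledge is the only published one, starts with a bound on the radii of the spheres.
It then shows that the multiplicity does not change across facets, glues two point sets together to show that it does not depend on the set, and evaluates it on a perturbed radial example.
Our proof of the two counts needs none of these four steps.

\smallskip
The counting device we use instead is well known for finite sets.
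The closest precedent is Welzl's bound on the number of $j$-facets entered by a line \cite{Wel01}, which deletes each point in turn and is a Gale dual of McMullen's proof of the Upper Bound Theorem \cite{McM70}.
Clarkson \cite{Cla93} obtained the same binomial coefficients for local minima in arrangements by random sampling; see also \cite{ClSh89,GaWe01}.
To deduce the Main Theorem from these finite results, one would have to cut $A$ down to a finite set with the help of a radius bound, translate to a different setting, and verify that equality holds.
Our contribution is to observe that the count can be done on the infinite set itself, one point at a time.
The simplices unaffected by a deletion cancel before any sum is taken, and even the finiteness of the multiplicity comes out of the count.

\smallskip
Section~\ref{sec:2} treats empty spheres (Lemma~\ref{lem:empty}), global covering (Theorem~\ref{thm:global}), and local covering (Theorem~\ref{thm:local}), using nothing beyond elementary convexity.
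Section~\ref{sec:3} comments on finite sets, weights, and random sampling.

\section{Hefty Simplices in Euclidean Space}
\label{sec:2}

Throughout this section, $A \subseteq \R^d$ is a generic thin Delone set and $x$ is generic with respect to $A$.
We write $c_k(x,A)$ for the number of $k$-hefty simplices of $A$ that contain $x$, without assuming that it is finite.

\subsection{First the Empty Spheres}
\label{sec:2.1}

The case $k=0$ is Delaunay's theorem.
Because it is usually stated for finite sets or Delone sets, we include a proof.
It is the standard description of Voronoi tessellations by envelopes of affine functions \cite{EdSe86}, applied at one point.

\begin{lemma}
\label{lem:empty}
Exactly one $0$-hefty simplex of $A$ contains $x$.
\end{lemma}

\begin{proof}
Place the origin at $x$ and consider the continuous function
\[
  f(z) \;=\; \min_{a \in A} \|a-z\|^2 - \|z\|^2
       \;=\; \min_{a \in A} \left( \|a\|^2 - 2 \langle a,z \rangle \right) .
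\]
The minimum is attained on the set $N(z)$ of points of $A$ nearest to $z$.
By local finiteness, $N(z)$ is finite and non-empty, and $N(z') \subseteq N(z)$ for all $z'$ close to $z$.

\smallskip
\emph{Existence.}
The set $\{z \mid f(z) \geq f(0)\}$ is closed and convex.
It contains no half-line starting at $0$, since for every $u \neq 0$ some $a \in A$ has $\langle a,u \rangle > 0$.
It is therefore compact, so $f$ attains its maximum at some point $z$.
If $0 \notin \conv N(z)$, then some $u$ satisfies $\langle a,u \rangle < 0$ for all $a \in N(z)$, which gives $f(z+\varepsilon u) > f(z)$ for small $\varepsilon > 0$.
Hence $0 \in \conv N(z)$.
As $0$ is generic, $N(z)$ has at least $d+1$ points, and as they lie on a sphere centered at $z$, it has exactly $d+1$.
This sphere encloses no point of $A$, so $\conv N(z)$ is a $0$-hefty simplex that contains $0$.

\smallskip
\emph{Uniqueness.}
A $0$-hefty simplex with circumcenter $y$ equals $\conv N(y)$.
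If it contains $0$, it does so in its interior.
For every $u \neq 0$, some $a \in N(y)$ then has $\langle a,u \rangle > 0$, so $f(y+u) \leq f(y) - 2 \langle a,u \rangle < f(y)$.
Thus $y$ is the only point that maximizes $f$, and $y = z$.
\end{proof}

\subsection{Global Covering}
\label{sec:2.2}

Given $a \in A$, we sort the $k$-hefty simplices of $A$ that contain $x$ by whether $a$ lies inside, on, or outside their circumscribed spheres, and we write $\In_k(a)$, $\On_k(a)$, and $\Out_k(a)$ for the three counts.
Deleting $a$ lowers the heft of a simplex by one if $a$ is inside, destroys the simplex if $a$ is on the sphere (and thus a vertex), and has no effect if $a$ is outside.
Therefore,
\begin{align}
  c_k(x,A) &= \In_k(a) + \On_k(a) + \Out_k(a) , \label{eq:before} \\
  c_k(x,A \setminus \{a\}) &= \In_{k+1}(a) + \Out_k(a) . \label{eq:after}
\end{align}

\begin{theorem}
\label{thm:global}
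For every $k \geq 0$, we have $c_k(x,A) = \binom{d+k}{d}$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $A$ and $x$ at once, starting with Lemma~\ref{lem:empty}.
Assume the claim for $k$.
It applies to $A$ as well as to $A \setminus \{a\}$, so the left-hand sides of \eqref{eq:before} and \eqref{eq:after} are finite and equal.
Canceling $\Out_k(a)$ leaves
\begin{equation}
  \In_{k+1}(a) = \In_k(a) + \On_k(a) .
  \label{eq:key}
\end{equation}
Sum this identity of non-negative integers over all $a \in A$.
On the left, each $(k+1)$-hefty simplex that contains $x$ is counted $k+1$ times, once per enclosed point.
On the right, each $k$-hefty simplex that contains $x$ is counted $k+d+1$ times, once per enclosed point and once per vertex.
Hence
\[
  c_{k+1}(x,A) = \frac{k+d+1}{k+1} \binom{d+k}{d} = \binom{d+k+1}{d} . \qedhere
\]
\end{proof}

For example, if $d=2$ and $k=0$, then \eqref{eq:key} says that the circumcircles of the $1$-hefty triangles that contain $x$ enclose the three vertices of the Delaunay triangle that contains $x$, one each.

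\subsection{Local Covering}
\label{sec:2.3}

As in \cite{EGS25}, we get the local count by applying the global one to $A \setminus \{a\}$ at the point $a$.
The neighborhood of $a$ also comes from the global count, so no bound on radii is needed.

\begin{theorem}
\label{thm:local}
For every $k \geq 0$ and $a \in A$, there is an open neighborhood $U$ of $a$ such that every $x \in U$ that is generic with respect to $A$ lies in exactly $\binom{d+k-1}{d-1}$ $k$-hefty simplices incident to $a$.
\end{theorem}

\begin{proof}
The point $a$ is generic with respect to $A' = A \setminus \{a\}$.
By Theorem~\ref{thm:global}, it is interior to exactly $\binom{d+j}{d}$ $j$-hefty simplices of $A'$.
Let $U$ be the intersection of the interiors of these finitely many simplices, for $0 \leq j \leq k$, and let $x \in U$ be generic with respect to $A$.

Fix $j$ with $0 \leq j \leq k$.
The $\binom{d+j}{d}$ simplices just mentioned contain $x$, and by Theorem~\ref{thm:global}, no other $j$-hefty simplex of $A'$ does.
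Their circumscribed spheres all enclose $a$, so \eqref{eq:after} reads $\In_{j+1}(a) = \binom{d+j}{d}$.
This equation also holds for $j=-1$, where both sides vanish.
By \eqref{eq:key}, the number we want is
\[
  \On_k(a) = \In_{k+1}(a) - \In_k(a)
  = \binom{d+k}{d} - \binom{d+k-1}{d} = \binom{d+k-1}{d-1} . \qedhere
\]
\end{proof}

The Main Theorem is now proved.
For completeness, we also justify a comment in \cite{EGS25} about the points it leaves out.

\begin{remark}
Every point $y$ lies in at least $\binom{d+k}{d}$ $k$-hefty simplices, and in more if it is on the boundary of one.
The same holds with $\binom{d+k-1}{d-1}$ for $y \in U$ and the simplices incident to $a$.
Since simplices are closed, both claims follow by approaching $y$ through generic points (outside the given simplex, if $y$ is on its boundary), provided only finitely many $k$-hefty simplices meet the unit ball centered at $y$.

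This last fact is a variant of the radius bound in \cite{EGS25}.
To prove it, take $y=0$ and suppose there are infinitely many such simplices, with circumcenters $z_n$ and circumradii $r_n \geq \|z_n\|-1$.
None of the spheres encloses all of $k+1$ fixed points of $A$, so if the $z_n$ were bounded, then so would be the $r_n$, contradicting local finiteness.
We may thus assume $\|z_n\| \to \infty$ and $z_n/\|z_n\| \to u$.
Then $\|b-z_n\| - \|z_n\| \to -\langle b,u \rangle$, so any $k+1$ points $b \in A$ with $\langle b,u \rangle > 1$ are enclosed for large $n$, a contradiction.
\end{remark}

\section{Concluding Remarks}
\label{sec:3}

The geometry in the proof of Theorem~\ref{thm:global} is confined to Lemma~\ref{lem:empty}, and the rest uses only that a simplex has $d+1$ vertices.
We close with two consequences of this separation and a comparison.

\medskip \noindent
\textbf{Finitely Many Points.}
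Lemma~\ref{lem:empty} needs coarse density only to find a point of $A$ in each open half-space that has $x$ on its boundary, and each step of the induction deletes one point.
Theorem~\ref{thm:global} therefore holds, with the same proof, for any locally finite generic set that has at least $k+1$ points in each of these half-spaces.
For finite sets, this is the exact count inside the $k$-hull given in \cite{EGS25}.

\medskip \noindent
\textbf{Weighted Points.}
For the generic sets with bounded weights $w_a$ considered in \cite{EGS25}, replace $\|a-z\|^2$ by the power $\|a-z\|^2 - w_a$ in the definitions of $f$ and $N(z)$.
The proofs of Lemma~\ref{lem:empty} and Theorem~\ref{thm:global} then carry over.
Moreover, \eqref{eq:key} and \eqref{eq:after} give
\[
  \On_0(a) + \On_1(a) + \cdots + \On_k(a) = \In_{k+1}(a) \leq \binom{d+k}{d} .
\]
This is the local bound for weighted points in \cite{EGS25}, and it holds at every generic $x$, whether or not $x$ is close to $a$.

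\medskip \noindent
\textbf{Random Sampling.}
The method of Clarkson and Shor \cite{ClSh89,Cla93} offers another route from Lemma~\ref{lem:empty} to Theorem~\ref{thm:global}.
If each point is deleted independently with probability $0<q<1$, then a $k$-hefty simplex survives with an empty sphere with probability $(1-q)^{d+1} q^k$, which leads to $\sum_k c_k(x,A) \, q^k = (1-q)^{-d-1}$.
That route requires a probability measure on the subsets of an infinite set, a proof that the sample almost surely surrounds $x$, and a comparison of power series.
Deleting a single point avoids all three, and the resulting identity \eqref{eq:key} gives the local count as well.

\end{document}
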